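\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\E{\mathbb{E}}
\def\SG{S_{\rm G}}
\def\SB{S_{\rm B}}
\def\Sh{S_{\rm h}}
\def\Sr{S_{\rm r}}

\begin{document}

\title{On the entropy of large deterministic systems\\ with reservoirs at their surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gibbs-Shannon entropy of an isolated system is constant in time, while its Boltzmann entropy typically grows. Goldstein, Huse, Lebowitz and Sartori asked whether the two agree when a macroscopic system with deterministic bulk dynamics meets stochastic reservoirs at its surface. We answer this for a class of reversible, energy conserving lattice dynamics, in any dimension, whose local updates follow a fixed typical schedule. All members of the class obey the same heat equation. Let $L$ be the linear size of the system and $p$ the fraction of updates that are true collisions. We prove that the two entropies agree to leading order, during relaxation and in the nonequilibrium stationary state, if and only if $pL^2\to\infty$. The reservoirs may be far from equilibrium with each other. For fixed $p>0$ the agreement holds even for an observer who knew the exact microstate a time of order $L\log^4L$ earlier.
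\end{abstract}

\section{Introduction}

A macroscopic system out of equilibrium can be given an entropy in two ways. The Boltzmann entropy $\SB$ is the logarithm of the phase space volume of the macrostate which the system actually occupies. The Gibbs-Shannon (GS) entropy $\SG$ belongs to a probability distribution over microstates. In equilibrium the two agree to leading order in the size of the system. In an isolated system that is relaxing they do not, since a volume preserving evolution keeps $\SG$ fixed while $\SB$ typically grows \cite{GL}.

Goldstein, Huse, Lebowitz and Sartori \cite{GHLS} argued that $\SG$ has thermodynamic meaning only where it coincides with a Boltzmann entropy. They found such a coincidence for a particle in a thermal fluid by passing to a gas of independent Brownian particles, each of which feels the reservoir directly. They left open the case of an interacting system with a deterministic bulk, which meets stochastic reservoirs only at its surface. If such a body is suddenly placed in a bath at another temperature, does $\SG(t)$ follow $\SB(t)$ while it relaxes? If its surface is held at unequal temperatures, is $\SG=\SB$ in the nonequilibrium stationary state (NESS)?

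For exclusion processes, which have noise throughout the bulk, both answers are yes \cite{Kos,Bah,DLS}. At the other extreme, for independent particles in the open multibaker map, the stationary density takes only the reservoir values, on finely interleaved sets, and the fine grained entropy is not the thermodynamic one \cite{TG,Gas}. The work closest to ours is that of Gullans and Huse \cite{GH} on boundary driven random quantum circuits. They found an extensive entropy deficit in two nonchaotic limits, one of them classical. For chaotic circuits they derived a subextensive deficit at small reservoir bias, and they studied the crossover at weak interaction. We take two ideas from them: to compare dynamics that have the same average, and to attribute local equilibrium to the ballistic transport of correlations to the reservoirs. We know of no earlier proof that $\SG=\SB$ to leading order for a heat conducting system with a deterministic bulk.

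Here we give such a proof, together with the exact condition under which it holds, for classical reversible lattice dynamics. The collision rules are arbitrary apart from a symmetry assumption. Neither the heat equation nor local thermal equilibrium (LTE) decides the matter, since these hold for every member of the class. What decides it is the number $\kappa=pL^2$, which measures how many collisions occur at a site during one diffusion time. If $\kappa\to\infty$ both questions have the answer yes. If $\kappa$ stays bounded, $\SG$ falls short of $\SB$ by an extensive amount. Our dynamics are deterministic and volume preserving, but they do not come from particles with pair forces. For those systems the questions remain open.

We first describe the model and its macroscopic behavior. The results are stated in section \ref{sec:GS} and proved in the four sections after it.

\section{Model of a deterministic system with surface reservoirs}

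Let $\Lambda=\{1,\dots,L\}^d$ and $N=L^d$. The surface $\partial\Lambda$ consists of the sites with a coordinate equal to $1$ or $L$. A microstate is a point $\eta\in\Omega=\{0,1\}^\Lambda$, where $\eta_x$ is the energy at $x$. Counting measure on $\Omega$ plays the part of Liouville measure.

{\bf Bulk dynamics:} Fix $k\ge3$ and let $L\ge k$. A \emph{window} is a set of $k$ consecutive sites of $\Lambda$ along a coordinate axis. A \emph{rule} is a bijection of $\{0,1\}^k$ that conserves the sum of the entries. We call it a \emph{rearrangement} if it only permutes the $k$ positions, and a \emph{collision} otherwise. The simplest collision is the Fredkin gate \cite{FT}, which exchanges two entries when a third equals $1$ and does nothing when it equals $0$.

Let $\mathsf G$ be any probability distribution on rules that is invariant under $g\mapsto g^{-1}$ and under $g\mapsto\pi g$ for every rearrangement $\pi$. It may depend on $L$. The uniform distribution on all rules is one example. We set
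\begin{align}
p=\mathsf G(\text{collisions})\quad,\qquad \kappa=pL^2\quad.
\end{align}
A \emph{schedule} $\omega$ lists, for each window, the times at which it is updated and the rules used. We draw it once, from independent Poisson processes of rate one on $\mathbb R$ with independent marks of law $\mathsf G$, and then keep it fixed. The bulk evolution over any time interval is then an energy conserving bijection of $\Omega$.

{\bf Reservoirs:} Let $r,\rho_0:[0,1]^d\to[\delta,1-\delta]$ be Lipschitz functions, with $\delta>0$. At rate one, the value at each $b\in\partial\Lambda$ is replaced by a fresh Bernoulli variable of mean $r_b=r(b/L)$. This is a reservoir of the Bergmann-Lebowitz type \cite{BL}, obeying detailed balance at the reciprocal temperature
\begin{align}
\beta_b=s'(r_b)\quad,\qquad s(u)=-u\log u-(1-u)\log(1-u)\quad.
\end{align}
At time zero the $\eta_x$ are independent, with means $\rho_0(x/L)$, and independent of $\omega$. Let $\mu_t^\omega$ be the law of the microstate $\eta_t$ for the given schedule. The GS entropy is
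\begin{align}
\SG(t)=S(\mu_t^\omega)\quad,\qquad S(\mu)=-\sum_\eta\mu(\eta)\log\mu(\eta)\quad.
\end{align}
It would be constant without the reservoirs. The symbol $\E$ denotes the average over everything, including $\omega$. Positive constants $C,c$ depend only on $d$, $k$, $\delta$ and the Lipschitz constants.

{\bf Stationary state:} Every exchange $\pi$ of two sites in a window is a product $(\pi g)g^{-1}$ of rules in the support of $\mathsf G$. With positive probability, therefore, the schedule of a unit time interval carries each site in turn to the surface, holds it there for a while, and brings it back. On such an event all transition probabilities are bounded below by a positive number depending on $L$. By Doeblin's argument, the law at time zero of a system started at time $-t$ has a limit $\mu_{\rm s}^\omega$ as $t\to\infty$, for almost every $\omega$ and whatever the initial state. We refer to this NESS as the case $t=\infty$. Bounds that are uniform in $t$ pass to it by taking the limit at fixed $L$.

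\underline{Nota Bene}: The schedule is not bulk noise, because we condition on it. It can also be made part of the microstate. Regard the marked points of each window as an ideal gas that moves along a line at unit speed, each point triggering its rule as it passes the origin. The bulk evolution is then an autonomous reversible flow, which preserves the product of counting measure and the Poisson law. Relative to that measure, $\mu_{\rm s}^\omega(\eta)$ is the density of a time independent NESS of the open system, and the GS entropy of the enlarged system is $\E\SG$.

\section{Hydrodynamic and Boltzmann entropy}

A rule drawn from $\mathsf G$ sends a given string to a uniformly distributed string of the same energy. After averaging over $\omega$, the process $\eta_t$ is therefore the Markov process in which each window is shuffled uniformly at rate one. In particular $\bar\mu_t=\E\mu_t^\omega$ does not depend on $\mathsf G$. The arguments of this section are standard; we include them because we need bounds that are uniform in time.

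{\bf Heat equation:} The mean energies $u_x(t)=\E\eta_x(t)$ satisfy
\begin{align}
\dot u_x=\sum_yc_{xy}(u_y-u_x)+1_{\partial\Lambda}(x)(r_x-u_x)\quad,\label{heat}
\end{align}
where $kc_{xy}$ is the number of windows containing both $x$ and $y$. The mean current $c_{xy}(u_x-u_y)$ obeys Fourier's law, and $u_x\in[\delta,1-\delta]$ by the maximum principle. Let $\gamma$ be the walk with jump rates $c_{xy}$ started at $x$, and let $a(t)$ be the time it has spent on $\partial\Lambda$. Then $u_x(t)$ is the mean of
\begin{align}
y_x(t)=\int_0^tr_{\gamma(t')}\,\e^{-a(t')}\d a(t')+\e^{-a(t)}\rho_0(\gamma(t)/L)\quad.\label{walk}
\end{align}

Take $x=\lceil L\xi\rceil$ with $\xi\in(0,1)^d$, and $t=\theta L^2$ with $0<\theta\le\infty$. Let $z$ be the Brownian motion started at $\xi$ with generator $D\nabla^2$, where $D=k(k^2-1)/12$. Let $T$ be the smaller of $\theta$ and its exit time from the cube. Put $Y=r(z_T)$ if it exits before $\theta$, and $Y=\rho_0(z_\theta)$ otherwise. Similarly, let $L^2T_L$ be the smaller of $t$ and the first time $\gamma$ is within distance $k$ of the surface.

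Until time $L^2T_L$ the walk is homogeneous and Donsker's theorem applies. Once near the surface, it moves by $o(L)$ during a further time $L$, while $a\to\infty$ in probability, because its normal coordinate is a recurrent one-dimensional walk. Hence
\begin{align}
(T_L,y_x(t))\to(T,Y)\ \text{ in law}\quad,\qquad u_x(t)\to\rho(\xi,\theta)=\mathsf E_\xi Y\quad.\label{donsker}
\end{align}
The limit solves $\partial_\theta\rho=D\nabla^2\rho$ with initial data $\rho_0$ and boundary data $r$.

{\bf Entropy production:} The hydrodynamic entropy is $\Sh(t)=\sum_xs(u_x(t))$. The mean entropy of the reservoirs changes at the rate $\dot S_{\rm r}=-\sum_b\beta_b(r_b-u_b)$, and we take $\Sr(0)=0$. Summation by parts in (\ref{heat}) shows that $\sigma_{\rm B}=\dot S_{\rm h}+\dot S_{\rm r}$ satisfies $0\le\sigma_{\rm B}\le C\mathcal D(u)$, where
\begin{align*}
\mathcal D(u)=\sum_{\{x,y\}}c_{xy}(u_x-u_y)^2+\sum_{b\in\partial\Lambda}(u_b-r_b)^2\quad.
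\end{align*}
Equation (\ref{heat}) reads $\dot u=-\frac12\nabla\mathcal D(u)$. So $\mathcal D(u(t))$ decreases, and convexity gives $\frac{\d}{\d t}\|u-v\|^2\le\mathcal D(v)-\mathcal D(u)$ for any fixed $v$. Integrating, $\mathcal D(u(t))\le\mathcal D(v)+\|u(0)-v\|^2/t$.

Let $v$ interpolate linearly between $r$ and $\rho_0$ across a surface layer of width $\lambda\in[1,L]$. Then $\mathcal D(v)\le CL^{d-1}/\lambda$ and $\|u(0)-v\|^2\le CL^{d-1}\lambda$. We choose $\lambda=\min(\sqrt t,L)$ for $t\ge1$, and use $\mathcal D(u(0))\le CL^{d-1}$ for $t\le1$. This gives
\begin{align}
\mathcal D(u(t))\le CL^{d-1}\Big[\frac1{\sqrt{1+t}}+\frac1L\Big]\quad,\qquad
\int_{(t-\tau)_+}^t\sigma_{\rm B}\,\d t'\le CN\Big[\frac{\sqrt\tau}L+\frac\tau{L^2}\Big]\quad.\label{sigma}
\end{align}

{\bf Fluctuations:} For every $\phi\in\mathbb R^\Lambda$,
\begin{align}
{\rm Var}\sum_x\phi_x\eta_x(t)\le C\|\phi\|^2\quad.\label{var}
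\end{align}
To see this, let $\mathcal A$ be the symmetric matrix forming the linear part of (\ref{heat}), and put $\phi(t')=\e^{(t-t')\mathcal A}\phi$. Then $\langle\phi(t'),\eta_{t'}-u(t')\rangle$ is a martingale with initial variance at most $\|\phi\|^2$. A shuffle changes it by at most $k$ times the oscillation of $\phi(t')$ on the window, and a reservoir event by at most $|\phi_b(t')|$. Its variance thus grows at a rate at most $C\langle\phi(t'),-\mathcal A\phi(t')\rangle=\frac C2\frac{\d}{\d t'}\|\phi(t')\|^2$, which proves (\ref{var}).

When $p=0$, the measure $\mu_t^\omega$ is a product with means in $[\delta,1-\delta]$, since rearrangements and reservoirs both preserve this property. Hence $\bar\mu_t$ is always a mixture of such products. Call a set of $m$ sites \emph{degenerate} if it holds fewer than $\delta m/2$ ones or fewer than $\delta m/2$ zeros. Hoeffding's inequality \cite{Hoe} gives
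\begin{align}
\bar\mu_t(\text{a given set of $m$ sites is degenerate})\le2\e^{-cm}\quad.\label{deg}
\end{align}

{\bf Boltzmann entropy:} Divide $\Lambda$ into boxes $Q$ with sides between $L_0$ and $2L_0$, where $1\ll L_0\ll L$. The macrostate is the list of their energies $n_Q$, so that $\SB(\eta)=\sum_Q\log\binom{|Q|}{n_Q}$. For any set $Q$ of sites, let $\bar u_Q$ be the average of $u$ over $Q$. By Stirling's formula,
\begin{align}
\log\binom{|Q|}{n_Q}=|Q|s(\bar u_Q)+s'(\bar u_Q)(n_Q-|Q|\bar u_Q)+O\Big(\log(|Q|+1)+\frac{(n_Q-|Q|\bar u_Q)^2}{|Q|}\Big)\quad.\label{stir}
\end{align}
By concavity and the Poincar\'e inequality on a box, $\sum_Q|Q|s(\bar u_Q)-\Sh$ lies between $0$ and $CL_0^2\mathcal D(u)$. With (\ref{var}) and (\ref{sigma}) we obtain, for $t=\theta L^2$ and $0<\theta\le\infty$,
\begin{align}
\E|\SB(\eta_t)-\Sh(t)|\le CNL_0^{-d/2}+CL_0^2\mathcal D(u(t))=o(N)\quad.\label{BH}
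\end{align}

{\bf Local equilibrium:} Let $\nu_t$ be the product measure with means $u_x(t)$. The relative entropy of $\bar\mu_t$ with respect to $\nu_t$ is $\Delta(t)=\Sh(t)-S(\bar\mu_t)$. The following quantitative form of the results of \cite{Kos,Bah} expresses LTE:
\begin{align}
0\le\Delta(t)\le CNL^{-1/3}\log L\quad\text{for all }t\quad.\label{LTE}
\end{align}
To prove it, let $\bar\sigma=\frac{\d}{\d t}[S(\bar\mu_t)+\Sr]$. Each reservoir and each window makes a nonnegative contribution to $\bar\sigma$. Keeping the windows and using $(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$, we get
\begin{align*}
\bar\sigma\ge c\sum_{|x-y|=1}\sum_\eta\Big(\sqrt{\bar\mu_t(\eta^{xy})}-\sqrt{\bar\mu_t(\eta)}\Big)^2\quad,
\end{align*}
where $\eta^{xy}$ is $\eta$ with $x$ and $y$ exchanged.

On an interval of $j$ sites with a fixed number of ones, the relative entropy of any law with respect to the uniform one is at most $Cj^2$ times the corresponding double sum. This is the logarithmic Sobolev inequality for symmetric exclusion \cite{Yau,LY}, and it extends to products of intervals with the largest of the constants. Partition $\Lambda$ into intervals $Q$ with lengths between $j$ and $2j$, and apply it conditionally on their energies. Together with (\ref{stir}), (\ref{var}) and concavity this yields
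\begin{align*}
S(\bar\mu_t)\ge\E\sum_Q\log\binom{|Q|}{n_Q}-Cj^2\bar\sigma\ge\Sh-CN\frac{\log j}j-Cj^2\bar\sigma\quad.
\end{align*}
Thus $\dot\Delta=\sigma_{\rm B}-\bar\sigma\le CL^{d-1}-cj^{-2}(\Delta-CNj^{-1}\log j)$. Since $\Delta(0)=0$, we have $\Delta\le C(j^2L^{d-1}+Nj^{-1}\log j)$. The choice $j=\lceil L^{1/3}\rceil$ gives (\ref{LTE}).

\section{The Gibbs-Shannon entropy}\label{sec:GS}

Nothing in the previous section depends on $\mathsf G$. The GS entropy does.

\medskip\noindent{\bf Theorem 1:} {\it If $\kappa\ge2$, then for every $t\in[0,\infty]$,}
\begin{align}
\E|\SG(t)-\Sh(t)|\le\E\big|{-\log\mu_t^\omega(\eta_t)}-\Sh(t)\big|\le CN\kappa^{-1/12}\log\kappa\quad.\label{thm1}
\end{align}

The quantity $-\log\mu_t^\omega(\eta_t)$ is the trajectory entropy of stochastic thermodynamics \cite{Sei}. By (\ref{BH}), when $\kappa\to\infty$ it equals $\SB(\eta_t)$ up to $o(N)$, for typical schedules and typical microstates. The same is true for a much better informed observer.

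\medskip\noindent{\bf Theorem 2:} {\it There are constants $C_0,C_1$ with the following property. Let $\kappa\ge2$, let $m$ be an integer with $C_0\log\kappa\le m\le\kappa^{1/12}$, and put $\tau=C_1m^4L/\sqrt p$. For $t\in[\tau,\infty]$, let $\mu$ be the conditional law of $\eta_t$ given $\omega$ and any information about the trajectory up to a time $\tau$ earlier. Then}
\begin{align}
\E|S(\mu)-\Sh(t)|\le\E\big|{-\log\mu(\eta_t)}-\Sh(t)\big|\le CN\frac{\log m}m\quad.\label{thm2}
\end{align}

For fixed $p$, the smallest allowed $m$ gives a time $\tau$ of order $L\log^4L$. This is optimal up to the logarithms. Indeed, given $\omega$ and $\eta_{t-\tau}$, the state $\eta_t$ is determined by the values of the surface sites just before the updates that touch them and at time $t$. These carry on average at most $CL^{d-1}(1+\tau)$ bits.

\medskip\noindent{\bf Theorem 3:} {\it Suppose $\kappa\le\bar\kappa$ for all $L$, and let $t=\theta L^2$ with $0<\theta\le\infty$. Then}
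\begin{align}
\liminf_{L\to\infty}\frac1N\E[\SB(\eta_t)-\SG(t)]\ge2\int_{[0,1]^d}\mathsf E_\xi\Big[\e^{-dk\bar\kappa T}\big(Y-\rho(\xi,\theta)\big)^2\Big]\d\xi\quad.\label{thm3}
\end{align}
{\it If $p=0$, then $N^{-1}\E\SG(t)\to\int\mathsf E_\xi s(Y)\,\d\xi$.}
\medskip

The right side of (\ref{thm3}) vanishes only if $Y$ is almost surely constant, which means global equilibrium. For $\theta<\infty$ this requires $\rho_0$ and the surface values of $r$ to be one and the same constant. For $\theta=\infty$ it requires $r$ to be constant on the surface. In every other case, Theorems 1 and 3 and (\ref{BH}) give
\begin{align}
\E|\SG(t)-\SB(\eta_t)|=o(N)\quad\text{if and only if}\quad pL^2\to\infty\quad.\label{iff}
\end{align}
The formula for $p=0$ is the analogue of the noninteracting results in \cite{Gas,GH}.

\section{Entropy balance and two copies of the system}\label{sec:two}

In this section and the next two, $m$ and $\tau$ are as in Theorem 2. We take $C_0$ large, so that $m$ is large. Put $\ell=\lceil p^{-1/2}\rceil$ and $n=\lfloor L/(m\ell)\rfloor$. The hypotheses imply
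\begin{align}
m^6\le L\quad,\quad m\ell\le2Lm^{-5}\quad,\quad\tau\le C_1L^2m^{-2}\quad,\quad 1\le n\le\kappa\le\e^{m/C_0}\quad.\label{scales}
\end{align}
A \emph{row} is a line of $\Lambda$ parallel to the first axis. Starting from its first site, cut each row into $n\ell$ consecutive \emph{segments} of $m$ sites. Fewer than $m\ell$ sites of the row are left over.

We shall bound the entropy by a second moment, that is, by a quantity involving two copies of the system with the same schedule. This is a usual device for random circuits, see e.g.\ \cite{BKKM}. Two modifications are needed here. The reservoirs must be symmetrized, because their temperatures differ. Also, empty or full stretches must be suppressed, because no rule acts on them and they block the noise. They are rare, but rare events can dominate a second moment.

Let $V(\eta)$ be $p$ times the number of degenerate segments. For $b\in\partial\Lambda$ let $v_b=(\sqrt{1-r_b},\sqrt{r_b})$, let $1-B_b$ be the orthogonal projection onto $v_b$ in the variable $\eta_b$, and put $B=\sum_bB_b$. The matrix $-B_b$ has the same diagonal as the generator of reservoir $b$. Its off-diagonal entries are the rates of the jumps $0\to1$ and $1\to0$ multiplied by $\e^{\beta_b/2}$ and $\e^{-\beta_b/2}$ respectively.

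Let $\Phi(\eta,\eta')$ be the transition probability from time $t-\tau$ to time $t$ for the given schedule. It is a time ordered product of permutation matrices and reservoir semigroups. Let $\Psi$ be the same product with the reservoir generator replaced by $-(B+V)$. Since $B+V$ is symmetric and nonnegative, $\Psi$ has operator norm at most one. Define
\begin{align*}
Z=\E\sum_{\eta,\eta'}\Psi(\eta,\eta')^2\quad,\qquad S_\tau(t)=-\E\log\Phi(\eta_{t-\tau},\eta_t)\quad.
\end{align*}
The second quantity is the conditional entropy of $\eta_t$ given $\omega$ and $\eta_{t-\tau}$.

\medskip\noindent{\bf Lemma 1:} {\it For $t\ge\tau$,}
\begin{align}
S_\tau(t)\ge\Sh(t)-\int_{t-\tau}^t\sigma_{\rm B}\,\d t'-\log Z-CN/m\quad.\label{lem1}
\end{align}

\noindent{\it Proof.} Let $q_b$ be the net energy that enters from reservoir $b$ during the interval, and put
\begin{align*}
\Theta=-\frac12\sum_b\beta_bq_b+\int_{t-\tau}^tV(\eta_{t'})\,\d t'\quad.
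\end{align*}
By the Feynman-Kac formula, $\Psi/\Phi$ is the conditional mean of $\e^{-\Theta}$ given $\omega$ and the two endpoints. Evaluating all kernels at $(\eta_{t-\tau},\eta_t)$, Jensen's inequality gives
\begin{align*}
\E\log\Psi\ge-S_\tau(t)-\E\Theta\quad.
\end{align*}
The state $\eta_{t-\tau}$ is independent of the schedule after time $t-\tau$. Given that part of the schedule, the endpoints therefore have the law $\bar\mu_{t-\tau}(\eta)\Phi(\eta,\eta')$. Jensen's inequality now gives $\E\log[\Psi^2/(\bar\mu_{t-\tau}\Phi)]\le\log Z$, that is,
\begin{align*}
2\E\log\Psi\le\log Z-S(\bar\mu_{t-\tau})-S_\tau(t)\quad.
\end{align*}
Combining the two, $S_\tau(t)\ge S(\bar\mu_{t-\tau})-2\E\Theta-\log Z$. Here
\begin{align*}
2\E\Theta=\Sr(t)-\Sr(t-\tau)+2\E\int V\,\d t'\quad.
\end{align*}
By (\ref{deg}) and (\ref{scales}), the last term is at most $C\kappa N\e^{-cm}\le CN/m$. By (\ref{LTE}) and (\ref{scales}), $S(\bar\mu_{t-\tau})\ge\Sh(t-\tau)-CN/m$. The definition of $\sigma_{\rm B}$ then gives (\ref{lem1}). $\square$
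\medskip

To study $Z$, regard matrices as functions $F(\eta,\zeta)$ of two copies, with the norm $\|F\|^2=\sum F^2$. A superscript $(i)$ means that an operator acts on copy $i$. For a bijection $h$ of $\Omega$ write
\begin{align*}
|h|=\|F-F(h\,\cdot,h\,\cdot)\|\quad,\qquad\text{so that}\quad|h^{-1}|=|h|\quad,\quad|hh'|\le|h|+|h'|\quad.
\end{align*}
Let $X_t=\E\,\Psi^{\mathsf T}\Psi$, with $\Psi$ now taken over an interval of length $t$. Conditioning on the last instant of the schedule shows that $X_t=\e^{-t\mathcal H}X_0$, where $X_0$ is the identity matrix. The operator $\mathcal H$ is symmetric because $\mathsf G$ is invariant under inversion. Its quadratic form is
\begin{align}
\mathcal E(F)=\frac12\sum_W\int|g_W|^2\,\d\mathsf G(g)+\sum_{i=1,2}\Big[\sum_b\|B_b^{(i)}F\|^2+\langle F,V^{(i)}F\rangle\Big]\quad,\label{form}
\end{align}
where $g_W$ is the rule $g$ applied in the window $W$. Thus $X_t$ is a matrix of operator norm at most one, and
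\begin{align}
Z={\rm Tr}\,X_\tau=\langle X_0,\e^{-\tau\mathcal H}X_0\rangle=\|X_{\tau/2}\|^2\quad.\label{ZX}
\end{align}

\section{Spreading of noise from the surface}

In (\ref{form}) the bulk acts on the two copies in the same way. We now show that the form nevertheless controls shuffles of one copy alone, everywhere in the system. The mechanism is that a site where the copies differ can serve as the control of a Fredkin gate, which then acts on one copy only. This resembles the use of mobile clusters in kinetically constrained lattice gases \cite{BT}.

We need one consequence of the classification of reversible gates by Aaronson, Grier and Schaeffer \cite{AGS}: every collision generates the Fredkin gate. Precisely, for each collision $g$ there is a finite circuit of copies of $g$ and exchanges, acting on three bits and finitely many auxiliary bits, with the following property. If the auxiliary bits start at certain prescribed values, the circuit restores them and acts as the Fredkin gate on the three bits. There are finitely many rules, so the sizes of these circuits are bounded in terms of $k$.

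For a segment $I$, let $P_I$ be the average over all permutations of the sites of $I$, applied to the first copy only. The $P_I$ are commuting orthogonal projections. Let $K$ be the average of $1-P_I$ over all segments.

\medskip\noindent{\bf Lemma 2:} {\it For every real function $F$ on $\Omega\times\Omega$,}
\begin{align}
\langle F,KF\rangle\le Cm^3\ell L^{1-d}\mathcal E(F)+Cn\e^{-cm}\|F\|^2\quad.\label{lem2}
\end{align}

\noindent{\it Proof.} Fix a row $R$ with first site $b$. Let $\mathcal E_R$ be the part of (\ref{form}) that comes from the windows and segments contained in $R$ and from the reservoir at $b$. Then $\sum_R\mathcal E_R\le\mathcal E$.

{\bf Elementary moves:} Write $(x\,y)$ for the exchange of two sites. For an exchange $\pi$ inside a window $W$, the identity $\pi=(\pi g)g^{-1}$ gives $|\pi|^2\le4\int|g_W|^2\d\mathsf G$. A distant exchange is a product of neighboring ones, each used at most twice. Hence, labeling the sites of $R$ in order,
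\begin{align}
\sum_{x}|(x\ x{+}1)|^2\le C\mathcal E_R\quad,\qquad|(x\,y)|^2\le4(y-x)\sum_{x\le x'<y}|(x'\ x'{+}1)|^2\quad.\label{swap}
\end{align}
Choose a collision $g^*$ with $\mathsf G(g^*)\ge cp$, and let $g_I$ be $g^*$ acting on the first $k$ sites of the segment $I$. Let $A_I$ be the indicator that $I$ is nondegenerate in both copies. (Indicators act by pointwise multiplication.) Since $p^{-1}\le\ell^2$,
\begin{align}
\sum_{I\subset R}\Big[|g_I|^2+\|(1-A_I)F\|^2\Big]\le C\ell^2\mathcal E_R\quad.\label{coll}
\end{align}

Divide the segments of $R$ into $\ell$ \emph{chains}, each made of every $\ell$-th segment. Fix one chain $I_1,\dots,I_n$, and abbreviate $P_{I_j},A_{I_j},g_{I_j}$ by $P_j,A_j,g_j$. For $1\le j<n$, let $e_j$ be the maximum of $|(x\,y)|$ over $x,y$ in the smallest interval containing $I_j$ and $I_{j+1}$. Define $e_0$ likewise for the interval from $b$ to the end of $I_1$. These intervals have length at most $2m\ell$ and cover each bond at most twice. So (\ref{swap}) gives
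\begin{align}
\sum_{j=0}^{n-1}e_j^2\le Cm\ell\,\mathcal E_R\quad.\label{ej}
\end{align}
Let $\alpha=\delta^2/8$. Let $M_j$ be the indicator that each of the four values of $(\eta_x,\zeta_x)$ occurs at least $\alpha m$ times in $I_j$.

{\bf The first segment:} For $x\in I_1$, let $\Pi_x^{(i)}$ project onto $v_b$ at site $x$ of copy $i$. It is the conjugate of $1-B_b^{(i)}$ by the exchange $(b\,x)$ in both copies, so
\begin{align*}
\|(1-\Pi_x^{(i)})F\|\le\|B_b^{(i)}F\|+e_0\quad.
\end{align*}
These $2m$ projections commute. If $F'$ is the image of $F$ under their product, then $\|F-F'\|^2\le Cm(e_0^2+\mathcal E_R)$ and $P_1F'=F'$. Under the weight $F'^2$, the $2m$ bits in $I_1$ are independent with mean $r_b$, so each of the four values has probability at least $\delta^2$ at each site. Hoeffding's inequality gives $\|(1-M_1)F'\|^2\le C\e^{-cm}\|F\|^2$. Therefore
\begin{align}
\|(1-P_1)F\|^2+\|(1-M_1)F\|^2\le Cm(e_0^2+\mathcal E_R)+C\e^{-cm}\|F\|^2\quad.\label{first}
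\end{align}

{\bf From one segment to the next:} Let $k'$ be the number of auxiliary bits in the circuit for $g^*$. Choose distinct sites $x_0,\dots,x_{k'}$ in $I_j$. Let $\chi$ be the indicator that $(\eta_{x_0},\zeta_{x_0})=(1,0)$ and that both copies have the prescribed auxiliary values at $x_1,\dots,x_{k'}$.

Write a permutation $\pi$ of $I_{j+1}$ as a product of at most $m$ exchanges, and run the circuit once for each of them, with $x_0$ as the control. This defines a bijection $h$ of $\Omega$ such that
\begin{align*}
(h\eta,h\zeta)=(\pi\eta,\zeta)\quad\text{whenever }\chi=1\quad.
\end{align*}
Each copy of $g^*$ in the circuit is conjugate to $g_j$ by at most $k$ exchanges within $I_j\cup I_{j+1}$. Hence
\begin{align*}
\|\chi\,[F-F(\pi\,\cdot,\cdot)]\|\le|h|\le Cm(e_j+|g_j|)\quad.
\end{align*}
Averaging over $\pi$ gives the same bound for $\|\chi(1-P_{j+1})F\|$. Now square, and average over a uniform choice of $x_0,\dots,x_{k'}$. For large $m$ the average of $\chi$ is at least $(\alpha/2)^{k'+1}M_j$. We conclude that
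\begin{align}
\|M_j(1-P_{j+1})F\|^2\le Cm^2(e_j^2+|g_j|^2)\quad.\label{next}
\end{align}

The weight $(P_{j+1}F)^2$ is invariant under permutations of the first copy in $I_{j+1}$. When $A_{j+1}=1$, a uniform such permutation makes each of the four counts hypergeometric, with mean at least $\delta^2m/4=2\alpha m$. Hoeffding's inequality holds for sampling without replacement \cite{Hoe}, so
\begin{align*}
\|(1-M_{j+1})A_{j+1}P_{j+1}F\|^2\le C\e^{-cm}\|F\|^2\quad.
\end{align*}
Decompose $F=(1-A_{j+1})F+A_{j+1}P_{j+1}F+A_{j+1}(1-P_{j+1})F$ and use (\ref{next}). This gives
\begin{align}
\|M_j(1-M_{j+1})F\|^2\le C\Big[\|(1-A_{j+1})F\|^2+\e^{-cm}\|F\|^2+m^2(e_j^2+|g_j|^2)\Big]\quad.\label{front}
\end{align}

{\bf Summation:} Pointwise, $1-M_j\le(1-M_1)+\sum_{i<j}M_i(1-M_{i+1})$. By (\ref{first}), (\ref{front}) and (\ref{ej}), we therefore have $\|(1-M_j)F\|^2\le CU$ for every $j$, where
\begin{align*}
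U=m^3\ell\,\mathcal E_R+\sum_{i=1}^n\Big[m^2|g_i|^2+\|(1-A_i)F\|^2\Big]+n\e^{-cm}\|F\|^2\quad.
\end{align*}
Since $M_j$ commutes with $P_{j+1}$,
\begin{align*}
\|(1-P_{j+1})F\|^2\le\|M_j(1-P_{j+1})F\|^2+\|(1-M_j)F\|^2\le CU\quad.
\end{align*}
By (\ref{first}) the same bound holds for $I_1$. By (\ref{coll}), the average of $U$ over the $\ell$ chains of the row is at most $Cm^3\ell\,\mathcal E_R+n\e^{-cm}\|F\|^2$. Averaging over the $L^{d-1}$ rows proves (\ref{lem2}). $\square$

\section{Gibbs entropy when collisions are frequent}

Lemma 2 leads to a differential inequality of the kind introduced by Nash \cite{Nash}. Regard $K$ as a matrix on functions of one copy, and let $\Pi$ be its spectral projection for $[0,1/m]$. Let $\mathcal N\le N/m$ be the number of segments.

The range of $\Pi$ is the sum of the joint eigenspaces on which $P_I=0$ for at most $\mathcal N/m$ segments. There are at most $2^{\mathcal N}$ such eigenspaces. A segment contributes a factor $m+1$ to the dimension if $P_I=1$, and at most $2^m$ if $P_I=0$. The leftover sites contribute at most $2^{m\ell L^{d-1}}$. By (\ref{scales}), the rank $\mathcal M$ of $\Pi$ satisfies
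\begin{align}
\log\mathcal M\le\mathcal N\log[4(m+1)]+m\ell L^{d-1}\log2\le CN\frac{\log m}m\quad.\label{rank}
\end{align}

Since $X_t$ has operator norm at most one, $\|\Pi X_t\|^2\le\mathcal M$. Lemma 2 therefore gives
\begin{align*}
\|X_t\|^2\le\mathcal M+m\langle X_t,KX_t\rangle\le\mathcal M+Cm^4\ell L^{1-d}\mathcal E(X_t)+Cmn\e^{-cm}\|X_t\|^2\quad.
\end{align*}
For large $C_0$ the last coefficient is at most $1/2$, by (\ref{scales}). Hence
\begin{align}
\frac{\d}{\d t}\|X_t\|^2=-2\mathcal E(X_t)\le-\frac{cL^{d-1}}{m^4\ell}\big(\|X_t\|^2-2\mathcal M\big)\quad.
\end{align}
Initially $\|X_0\|^2=2^N$. Since $\ell\le2/\sqrt p$, a large enough $C_1$ gives $Z=\|X_{\tau/2}\|^2\le2\mathcal M+1$. By (\ref{sigma}) and (\ref{scales}), the integral of $\sigma_{\rm B}$ over any time interval of length $\tau$ is at most $CN/m$. Lemma 1 and (\ref{rank}) now yield
\begin{align}
S_\tau(t)\ge\Sh(t)-CN\frac{\log m}m\quad.\label{main}
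\end{align}

{\bf Proof of Theorem 2:} Conditioning lowers entropy. For fixed $\omega$ the process is Markov, so conditioning on the whole trajectory up to time $t-\tau$ gives the entropy $S_\tau(t)$. Thus $\E S(\mu)\ge S_\tau(t)$. Next,
\begin{align*}
-\log\nu_t(\eta)=\Sh(t)+\sum_xs'(u_x)(\eta_x-u_x)\quad,
\end{align*}
and by (\ref{var}) the sum has mean zero and variance at most $CN$. So $\log[\mu(\eta_t)/\nu_t(\eta_t)]$ has mean $\Sh(t)-\E S(\mu)$. Its negative part has mean at most $\E[\nu_t(\eta_t)/\mu(\eta_t)]\le1$. Consequently
\begin{align}
\E\big|{-\log\mu(\eta_t)}-\Sh(t)\big|\le\Sh(t)-\E S(\mu)+2+C\sqrt N\quad.\label{L1}
\end{align}
With (\ref{main}) and $m^6\le L$, this is the second inequality in (\ref{thm2}). The first is Jensen's inequality. $\square$

{\bf Proof of Theorem 1:} Take $m=\lfloor\kappa^{1/12}\rfloor$. If $m<C_0\log\kappa$, then $\kappa$ is bounded, and (\ref{thm1}) holds because all the entropies lie between $0$ and $N\log2$. Otherwise, for $t\ge\tau$ it is Theorem 2 with no extra information.

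For $t<\tau$ we use the positivity of the entropy production of reservoirs with detailed balance \cite{BL}. The rules do not change $\SG$, so after averaging over $\omega$ we have $\E\SG(t)+\Sr(t)\ge\SG(0)=\Sh(0)$. Hence
\begin{align*}
\Sh(t)-\E\SG(t)\le\int_0^t\sigma_{\rm B}\,\d t'\le CN/m\quad,
\end{align*}
and (\ref{L1}), which holds for $\mu=\mu_t^\omega$ at all times, completes the proof. $\square$

\section{Gibbs entropy when collisions are rare}

We now prove Theorem 3. Let $f_x(t)=\mu_t^\omega(\eta_x=1)$, so that $\E f_x=u_x$. Subadditivity gives $\SG\le\sum_xs(f_x)$. Since $s''\le-4$,
\begin{align}
\Sh(t)-\E\SG(t)\ge2\sum_x\E\big(f_x(t)-u_x(t)\big)^2\quad.\label{sub}
\end{align}

Follow the site $x=\lceil L\xi\rceil$ backward in time through the rearrangements of the schedule, ignoring the collisions. This gives a walk $\gamma$ with rates $(1-p)c_{xy}$, independent of the collisions. Define $a$, $y_x$ and $T_L$ from this walk as before. Since $p\to0$, the convergence in (\ref{donsker}) still holds.

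Rearrangements permute the numbers $f_x$, and the reservoirs act on them by $\dot f_b=r_b-f_b$. Suppose that no collision acts on the site occupied by $\gamma$ before the backward time $t_1=\min(t,L^2T_L+L)$. Integrating along the path and comparing with (\ref{walk}), we find that $f_x(t)=y_x(t)$ if $t_1=t$, and that $|f_x(t)-y_x(t)|\le\e^{-a(t_1)}$ otherwise. The latter bound tends to zero in probability, as noted before (\ref{donsker}).

Each site lies in at most $dk$ windows. Given $\gamma$, the event that there is no such collision thus has probability at least $\e^{-dkpt_1}\ge\e^{-dk\bar\kappa(T_L+1/L)}$. By (\ref{donsker}),
\begin{align*}
\liminf_{L\to\infty}\E\big(f_x(t)-u_x(t)\big)^2\ge\mathsf E_\xi\Big[\e^{-dk\bar\kappa T}\big(Y-\rho(\xi,\theta)\big)^2\Big]\quad.
\end{align*}
Fatou's lemma, (\ref{sub}) and (\ref{BH}) give (\ref{thm3}). If $p=0$, then $\mu_t^\omega$ is a product measure and $f_x=y_x$, so $\SG=\sum_xs(y_x)$. The last statement of the theorem follows from (\ref{donsker}) by bounded convergence. $\square$

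\section{Concluding remarks}

For the systems considered here, both questions of \cite{GHLS} are settled by (\ref{iff}). The identification of $\SG$ with a Boltzmann entropy requires neither independent particles nor a reservoir that acts everywhere. It holds for interacting systems with noise at the surface only, even when the interaction is almost as weak as $L^{-2}$. The proofs of Theorems 1 and 2 take their noise from the single face $x_1=1$, so they apply unchanged when other faces are insulated, as for a slab between two baths.

The results also bear on two objections to $\SG$ raised in \cite{GHLS}. The first is that it depends on a subjective distribution. By Theorem 2, all observers whose information about the trajectory is older than $\tau$ assign the same entropy to leading order, namely the Boltzmann entropy of the actual microstate. The second is that its production $\sigma_{\rm G}$ takes place at the surface, whereas $\sigma_{\rm B}$ is spread over the bulk. Since $\E\int_0^t\sigma_{\rm G}\,\d t'-\int_0^t\sigma_{\rm B}\,\d t'=\E\SG(t)-\Sh(t)$, the two totals agree up to $o(N)$ when $\kappa\to\infty$. By (\ref{lem1}), the shortfall is bounded, up to coarse graining errors, by the entropy produced in the bulk during the last time $\tau$. When $\kappa$ is bounded, Theorem 3 shows that the shortfall is extensive, although the heat equation and LTE still hold.

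We do not claim that the exponent $1/12$ is optimal. The area law found in \cite{GH} for chaotic quantum circuits suggests a deficit of order $L^{d-1}$ at fixed $p$, which we have not proved. Our argument also relies on a finite set of local states and on the randomness with which the schedule is first chosen. Extending it to a mechanical system would require, among other things, a derivation of Fourier's law for that system.

\end{document}
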